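# An elementary construction of analytic symplectomorphisms with exactly three ergodic measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delaporte proved that the cylinder, the disk and the sphere carry real-analytic symplectomorphisms with exactly three ergodic measures. We give a short, self-contained proof. We run the Anosov–Katok construction once, on one explicit complex domain, and never deform the complex structure. The main step uses only Laurent series and the contraction principle.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$. Consider, with their standard area forms,
$$\mathbb A=\mathbb T\times[-1,1],\qquad \mathbb D=\{z\in\mathbb C:|z|\le1\},\qquad \mathbb S=\{(z,y)\in\mathbb C\times\mathbb R:|z|^2+y^2=1\}.$$
The maps
$$\pi_{\mathbb D}(\theta,y)=\sqrt{(1+y)/2}\;e^{2\pi i\theta},\qquad \pi_{\mathbb S}(\theta,y)=\big(\sqrt{1-y^2}\;e^{2\pi i\theta},\,y\big)$$
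collapse one, respectively both, boundary circles of $\mathbb A$ to points. Elsewhere they are analytic diffeomorphisms that preserve normalized area. "Analytic" means real-analytic up to and including the boundary.

**Theorem.** *Each of $\mathbb A$, $\mathbb D$, $\mathbb S$ carries an analytic symplectomorphism with exactly three ergodic invariant probability measures. In fact, one such map of $\mathbb A$ induces such maps of $\mathbb D$ and $\mathbb S$ through $\pi_{\mathbb D}$ and $\pi_{\mathbb S}$.*

### Previous work

The first sentence is the main theorem of Delaporte [D2]. He calls such maps *minimally ergodic*, because three is the least possible number.

Smooth examples are due to Fayad and Katok [FK], by the method of Anosov and Katok [AK]. Berger [B1], building on work with Turaev [BT], made that method analytic on the cylinder by using entire conjugacies. In [B2] he reached the disk and the sphere by deforming the complex structure at each step. This requires the integrability of the limit structure, the Kutzschebauch–Loose uniqueness theorem for analytic symplectic structures [KL], and an equivariant version of that theorem for surfaces with boundary. See [Fl] for an exposition of Berger's work, and [D1] for ergodic examples.

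Berger's scheme leaves some orbits uncontrolled at each step. To control all of them, [D2] extends his approximation theorem and his deformation argument to the complements of pairs of winding curves, called bicurves. To my knowledge this is the only previous proof.

### What is new

The contribution is the proof, which rests on two points.

1. We use a class of *tame* holomorphic maps that can be composed without loss of domain and that descend to $\mathbb D$ and $\mathbb S$ by explicit formulas. They need not be entire, injective or exactly symplectic.
2. Tame maps with Jacobian close to $1$ approximate Hamiltonian time-one maps uniformly on the *whole* closed cylinder (Proposition 5). No region is left uncontrolled.

As a result we need no bicurves, no almost complex structures, no uniqueness theorem for analytic structures, and no separate construction for each surface. No result of the papers above is used. The general "AbC$^\star$ principle" of [D2] is bypassed, not reproved.

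Several ideas are borrowed. The induction is that of [AK], and pushing all circle measures towards a triangle of measures comes from [FK], as in [D2]. The use of entire maps that are close to the identity near the boundary is Berger's. Lemma 3 is a variant of his approximation theorem [B1], proved here by Weierstrass's Gaussian smoothing and the method of Andersén and Lempert [AL]. The gluing in Proposition 5 is a compositional splitting in the spirit of Cartan's lemma and of Forstnerič [Fo, Theorem 4.1]. The last coordinate change is an explicit case of Moser's theorem [M].

## 2. Tame maps

Write points of $\mathbb C^2$ as $x=(\theta,y)$ and use the maximum norm. Put $R_t(\theta,y)=(\theta+t,y)$. Our maps commute with $R_1$, so those that preserve $\mathbb R\times[-1,1]$ act on $\mathbb A$. Define
$$w=1-y^2,\qquad u_\pm=w\,e^{\pm4\pi i\theta},\qquad K_r=\{x\in\mathbb C^2:|u_+|<r,\ |u_-|<r\}.$$
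Throughout, $r\ge3$. The open set $K_r$ contains $\mathbb R\times[-1,1]$. On it $|w|<r$, so $y$ is bounded.

The reason for this choice is that $y,u_+,u_-$ are polynomials in the Cartesian coordinates of the sphere and of the disk. On $\mathbb S$ we have $u_+=z^2$. On $\mathbb D$ we have $y=2|z|^2-1$ and $u_+=4(1-|z|^2)z^2$. On both, $u_-=\overline{u_+}$.

For $s\in\mathbb C^2$ put
$$x\oplus s=(\theta+s_1,\ y+w s_2),\qquad \kappa(x,s)=\big(1+(1-y)s_2\big)\big(1-(1+y)s_2\big).$$
Direct computation gives
$$w(x\oplus s)=\kappa(x,s)\,w(x),\qquad u_\pm(x\oplus s)=\kappa(x,s)\,e^{\pm4\pi is_1}u_\pm(x),\tag{1}$$
$$(x\oplus s)\oplus s'=x\oplus\big(s_1+s_1',\ s_2+\kappa(x,s)s_2'\big).\tag{2}$$
We write $\mathrm{id}\oplus a$ for the map $x\mapsto x\oplus a(x)$. Its Jacobian determinant is
$$\operatorname{Jac}(\mathrm{id}\oplus a)=(1+\partial_\theta a_1)(1-2ya_2+w\partial_ya_2)-(w\partial_ya_1)\,\partial_\theta a_2.\tag{3}$$

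Call a function $a$, with values in $\mathbb C$ or $\mathbb C^2$, *$q$-symmetric* if $a(\bar x)=\overline{a(x)}$ and $a\circ R_{1/q}=a$. Let $H_q(U)$ be the real Banach space of bounded $q$-symmetric holomorphic functions on $U$, with the supremum norm.

**Definition.** A map is *$r$-tame* if it equals $\mathrm{id}\oplus a$ with $a\in H_2(K_r)$.

We will use three facts.

* **(A)** Given $r<r'$, there is $c>0$ such that $x\oplus s\in K_{r'}$ whenever $x\in K_r$ and $|s|\le c$. Given $r$ and any $c$, the same holds for some $r'$. This follows from (1).
* **(B)** If $g$ is $r$-tame, then $g(K_r)\subset K_{r'}$ for some $r'$, and $h\circ g$ is $r$-tame for every $r'$-tame $h$. This follows from (A) and (2).
* **(C)** If $a$ is bounded and holomorphic on an open set containing $\{x\oplus s:|s|\le c\}$, then $|\partial_\theta a|$ and $|w\partial_ya|$ are at most $\|a\|/c$ at $x$. This is Cauchy's estimate for $s\mapsto a(x\oplus s)$.

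We also need a standard bound on Laurent series.

* **(L)** Let $\varphi$ be bounded and holomorphic on $\rho<|\zeta|<\rho'$, where $\rho'\ge2\rho$. Then its regular part on $|\zeta|<\rho'$ and its principal part on $|\zeta|>\rho$ are bounded by $3\|\varphi\|$.

Indeed, Cauchy's estimates bound the principal part by $\|\varphi\|\rho/(|\zeta|-\rho)$. Letting $|\zeta|\to\rho'$, the maximum principle bounds the regular part by $2\|\varphi\|$. Subtracting gives the bound on the principal part.

**Lemma 1.** *Let $\Delta\subset\{y\in\mathbb C:|w|<2\}$ be open. Let $a$ be bounded, holomorphic and $\frac12$-periodic in $\theta$ on $K_r\cap\{y\in\Delta\}$. Then*
$$a=\sum_{k\in\mathbb Z}b_k(y)\,w^{|k|}e^{4\pi ik\theta}=a^+(u_+,y)+a^-(u_-,y),$$
*where $a^+(u,y)=\sum_{k\ge0}b_k(y)u^k$ and $a^-(u,y)=\sum_{k>0}b_{-k}(y)u^k$ are holomorphic and bounded by $3\|a\|$ on $\{|u|<r\}\times\Delta$.*

*Proof.* For $y\ne\pm1$, the function $a(\cdot,y)$ is a holomorphic function of $u_+$ on the annulus $|w|^2/r<|u_+|<r$, and $u_-=w^2/u_+$. Apply (L). The coefficients are holomorphic in $y$ by the Fourier integral formula. The bounded functions $a^\pm$ extend across $y=\pm1$ by Riemann's removable singularity theorem, and the identity extends by continuity. ∎

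**Lemma 2.** *A tame map whose Jacobian is positive on $\mathbb A$ restricts to an analytic diffeomorphism of $\mathbb A$ preserving each boundary circle. It induces analytic diffeomorphisms of $\mathbb D$ and $\mathbb S$.*

*Proof.* Write the map as $g=\mathrm{id}\oplus a=(\Theta,Y)$. On $\mathbb A$ the function $Y$ is real, equals $\pm1$ where $y=\pm1$, and has no critical point. Hence $|Y|<1$ in the interior. So $g$ is a local diffeomorphism of $\mathbb A$ preserving the interior and each boundary circle, and is therefore a covering. Its degree is one because $\Theta-\theta$ is periodic.

The functions $m_\pm=1\pm(1\mp y)a_2$ satisfy $1\pm Y=(1\pm y)m_\pm$. Thus $m_\pm>0$ on $\mathbb A\setminus\{y=\mp1\}$. On the circle $y=\mp1$ we have $m_\pm=\partial_yY$, which is nonzero because the Jacobian there is $\partial_\theta\Theta\,\partial_yY$. So $m_\pm>0$ on all of $\mathbb A$.

The induced bijections of $\mathbb D$ and $\mathbb S$ are
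$$z\mapsto z\,e^{2\pi ia_1}\sqrt{m_+}\qquad\text{and}\qquad(z,y)\mapsto\big(z\,e^{2\pi ia_1}\sqrt{m_+m_-},\ y+wa_2\big).$$
By Lemma 1, $a$ is a holomorphic function of the polynomials $u_+,u_-,y$. Hence both maps are analytic. At a point with $z=0$ the derivative is multiplication by a nonzero complex number, so both are diffeomorphisms. ∎

## 3. Approximation by tame maps

The flow of a Hamiltonian $E$ is given by $\dot\theta=\partial_yE$, $\dot y=-\partial_\theta E$. Call $\Phi$ a *$q$-model* if it is the time-one map of a $C^1$ function $E:\mathbb R^2\to\mathbb R$ that

* has Lipschitz gradient,
* is $1/q$-periodic in $\theta$, and
* vanishes for $|y|\ge1-7\delta$, for some $\delta\in(0,1/10)$.

The inverse of a $q$-model is a $q$-model. In this section we fix an even $q$ and such $\Phi,E,\delta$. Put
$$d(y)=\min(|y-1|,|y+1|),\qquad\Omega=\{x\in\mathbb C^2:d(y)<3\delta\}.$$

**Lemma 3.** *There are entire maps $F_m:\mathbb C^2\to\mathbb C^2$ of Jacobian $1$, commuting with $R_{1/q}$ and with complex conjugation, such that $F_m\to\Phi$ locally uniformly on $\mathbb R^2$ and $F_m\to\mathrm{id}$ locally uniformly on $\Omega$.*

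*Proof.* Fix compact sets $L\subset\mathbb R^2$, $L'\subset\Omega$ and $\varepsilon>0$. It suffices to find one such map at distance less than $\varepsilon$ from $\Phi$ on $L$ and from $\mathrm{id}$ on $L'$.

Call an entire $q$-symmetric Hamiltonian *good* if its flow exists up to time one on $L\cup L'$ and its time-one map satisfies these two inequalities. By Cauchy's estimates and continuous dependence of flows, goodness is an open condition for locally uniform convergence.

*A good Hamiltonian exists.* The functions
$$E_m(\theta,y)=\frac{m^3}{\pi}\int_{\mathbb R^2}E(\theta',y')\,e^{-m^2(\theta-\theta')^2-m^4(y-y')^2}\,d\theta'\,dy'$$
are entire and $q$-symmetric, and $\nabla E_m\to\nabla E$ uniformly on $\mathbb R^2$. If $d(y)<3\delta$ and $|y'|\le1-7\delta$, then $\operatorname{Re}\big((y-y')^2\big)\ge16\delta^2-9\delta^2$. Hence on $\Omega$
$$|E_m|\le2m^2\|E\|\,e^{m^2(\operatorname{Im}\theta)^2-7\delta^2m^4}.$$
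So $E_m$ and $\nabla E_m$ tend to $0$ locally uniformly on $\Omega$. By Gronwall's inequality, $E_m$ is good for large $m$.

*It can be taken to be a sum of complete Hamiltonians.* Truncate the Fourier series in $\theta$. This gives a good finite sum of terms $\gamma(y)\cos(\omega\theta+\beta)$, with $\omega\in2\pi q\mathbb Z$, $\beta\in\mathbb R$, and $\gamma$ entire and real on $\mathbb R$. Locally uniformly on $\mathbb C^2$,
$$\gamma(y)\cos(\omega\theta+\beta)=\lim_{t\to0}\frac{\sin(\omega\theta+\beta+t\gamma(y))-\sin(\omega\theta+\beta)}{t}.$$
So there is a good Hamiltonian $G_1+\dots+G_l$ in which each term has the form $b\sin(\omega\theta+\psi(y))$, with $b\in\mathbb R$ and $\psi$ entire and real on $\mathbb R$.

Along the flow of one such term, $\omega\theta+\psi(y)$ is constant. Hence $\dot y$ is constant, and $\theta(t)$ is the integral of an entire function. Thus the flow $\phi_j^t$ of $G_j$ is defined on all of $\mathbb C^2$ for all real $t$. It consists of entire maps of Jacobian $1$ that commute with $R_{1/q}$ and with conjugation.

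*Compose these flows.* Let $\phi^t$ be the flow of $\sum G_j$. On a compact neighbourhood of the trajectories of $L\cup L'$, the map $\phi_1^{1/n}\circ\dots\circ\phi_l^{1/n}$ differs from $\phi^{1/n}$ by $O(n^{-2})$. The discrete Gronwall inequality then gives the Lie–Trotter formula
$$\big(\phi_1^{1/n}\circ\dots\circ\phi_l^{1/n}\big)^n\to\phi^1\quad\text{uniformly on }L\cup L'.$$
For large $n$, the left side is the required map. ∎

The maps $F_m$ need not be tame. We will make them tame by a small change of the source variable. Fix $r\ge3$ and cover $K_{2r}$ by
$$U=K_{2r}\cap\{d(y)>\delta\},\qquad V=K_{2r}\cap\{d(y)<2\delta\}.$$
On $U$ we have $|w|\ge\delta$, so $\operatorname{Im}\theta$ is bounded there. Thus, modulo $R_1$, the set $U$ is relatively compact in $\mathbb C^2$, and $U\cap V$ is relatively compact in $\Omega$.

**Lemma 4.** *There are bounded linear operators $S:H_q(U\cap V)\to H_q(U)$ and $S':H_q(U\cap V)\to H_q(V)$ such that $a=Sa+S'a$ on $U\cap V$.*

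*Proof.* The set $\Delta=\{\delta<d(y)<2\delta\}$ consists of two annuli, centred at $\pm1$. For a bounded holomorphic $\varphi$ on $\Delta$, let $P\varphi$ be the sum of its two principal parts. By (L), $P\varphi$ is bounded by $6\|\varphi\|$ on $\{d>\delta\}$, and $\varphi-P\varphi$ extends holomorphically to $\{d<2\delta\}$ with the same bound. Both are given by Cauchy integrals, so they depend holomorphically on parameters.

Decompose $a$ by Lemma 1, apply $P$ in the variable $y$, and set
$$Sa=(Pa^+)(u_+,y)+(Pa^-)(u_-,y).$$
Define $S'$ in the same way with $1-P$ in place of $P$. Both operators have norm at most $36$.

In the expansion of Lemma 1, $q$-symmetry means that $b_{-k}(\bar y)=\overline{b_k(y)}$ and that $b_k=0$ unless $q\mid2k$. The operators replace $b_k$ by $Pb_k$ and by $b_k-Pb_k$, which preserves both conditions. ∎

**Proposition 5.** *Let $q$ be even, $\Phi$ a $q$-model and $r\ge3$. There are $r$-tame maps $h_m$ commuting with $R_{1/q}$ such that*
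$$h_m\to\Phi\ \text{ uniformly on }\mathbb A,\qquad\operatorname{Jac}h_m\to1\ \text{ uniformly on }K_r.$$

*Proof.* Choose $c>0$ so that the points $x\oplus s$ with $x\in U\cap V$ and $|s|\le2c$ stay in a compact subset of $\Omega$, modulo $R_1$. Take $F_m$ from Lemma 3 and write $F_m-\mathrm{id}=(e_{m,1},e_{m,2})$. For these $x$ and $s$,
$$F_m(x\oplus s)=x\oplus\big(s+N_m(x,s)\big),\qquad N_m(x,s)=\Big(e_{m,1}(x\oplus s),\ \frac{e_{m,2}(x\oplus s)}{w(x)}\Big).$$
Since $|w(x)|\ge\delta$, we have $N_m\to0$ uniformly. By Cauchy's estimates, the Lipschitz constant of $N_m(x,\cdot)$ on $|s|\le c$ also tends to $0$, uniformly in $x$. So for large $m$ the map
$$p\longmapsto-S\big[N_m(\cdot,p(\cdot))\big]$$
is a contraction of the closed ball of radius $c$ in $H_q(U)$. Let $p_m$ be its fixed point, and put
$$p_m'=S'\big[N_m(\cdot,p_m(\cdot))\big]\in H_q(V).$$
Then $\|p_m\|\to0$ and $\|p_m'\|\to0$. On $U\cap V$ we have $p_m+N_m(\cdot,p_m)=p_m'$. Therefore the two formulas
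$$h_m=\begin{cases}F_m\circ(\mathrm{id}\oplus p_m)&\text{on }U,\\ \mathrm{id}\oplus p_m'&\text{on }V\end{cases}$$
agree on $U\cap V$. They define a holomorphic map on $K_{2r}$ that commutes with $R_{1/q}$ and with conjugation.

This map is tame. On $V$ it has the required form by definition. On $U$ it has that form because $h_m-\mathrm{id}$ and $1/w$ are bounded there. The bound depends on $m$, which does not matter.

Since $\operatorname{Jac}F_m=1$, the Jacobian of $h_m$ is that of $\mathrm{id}\oplus p_m$ on $U$ and that of $\mathrm{id}\oplus p_m'$ on $V$. By (A), there is $c'>0$ such that for each $x\in K_r$ the set $\{x\oplus s:|s|\le c'\}$ lies in $U$ if $d(y)\ge3\delta/2$, and in $V$ otherwise. Now (C) and (3) give $\operatorname{Jac}h_m\to1$ uniformly on $K_r$.

Finally, on $\mathbb A\cap U$ the point $x\oplus p_m(x)$ is real and tends uniformly to $x$, so $h_m\to\Phi$ there. On $\mathbb A\cap V$ we have $h_m\to\mathrm{id}=\Phi$. ∎

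## 4. A model that spreads every circle

Give $\mathbb A$ the maximum metric. The weak-$*$ topology on its probability measures is compact, and is metrized by the Kantorovich distance
$$W(\mu,\nu)=\sup\Big\{\int\varphi\,d(\mu-\nu):\varphi\text{ is 1-Lipschitz}\Big\}.$$
This distance is jointly convex, and $W(g_*\nu,g'_*\nu)$ is at most the uniform distance between $g$ and $g'$. In particular:

* **(M)** An $R_{1/Q}$-invariant probability measure is within $1/Q$ of its average over all rotations. That average is the product of $d\theta$ with its $y$-marginal.

Let $\lambda=\frac12d\theta\,dy$ and $\mu_y=d\theta\otimes\delta_y$. Let $C$ be the convex hull of $\lambda,\mu_1,\mu_{-1}$. Let $\mathcal R$ be the compact set of probability measures invariant under all rotations. It is the closed convex hull of the $\mu_y$.

**Lemma 6.** *For every $q$ and $\varepsilon>0$ there is a $q$-model $\Phi$ such that $W(\Phi_*\nu,C)\le\varepsilon$ for all $\nu\in\mathcal R$.*

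*Proof.* Choose a multiple $Q$ of $q$, an integer $N$, and then $\sigma\in(0,1)$, so that
$$1/Q+2/N+2(1-\sigma^N)\le\varepsilon.$$

*A quarter turn in a square.* Take an integer $l\ge1$ with $2^{1/l}\sigma^2<1$, and let $G=(x_1^{2l}+x_2^{2l})^{1/l}$ on $\mathbb R^2$. Its gradient is homogeneous of degree one and smooth off the origin, hence Lipschitz. Its Hamiltonian flow has the level curves as orbits, and commutes with dilations and with the quarter turn. At some time $\tau$ the flow takes $(1,0)$ to $(0,1)$. By these commutations, its time-$\tau$ map is the quarter turn everywhere.

Choose a smooth $\chi$ with $\chi'=\tau$ on $[0,2^{1/l}\sigma^2]$ and $\chi=0$ near $[1,\infty)$. Then $\chi\circ G$ has compact support in $(-1,1)^2$, and its time-one map is the quarter turn on $[-\sigma,\sigma]^2$.

*Staggered copies.* Cut $\mathbb A$ into $NQ$ vertical strips of equal width, labelled cyclically by $j=0,\dots,N-1$. In a strip labelled $j$, identify the rectangle $\{|y|\le\sigma^j\}$ with $[-1,1]^2$ by rescaling each coordinate, and let $\Phi$ act there by the map just built. Elsewhere let $\Phi=\mathrm{id}$. Rescaling multiplies area by a constant, so $\Phi$ is a $Q$-model, and hence a $q$-model.

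By convexity it suffices to treat $\nu=\mu_y$. The second marginal of $\Phi_*\mu_y$ is $\frac1N\sum_j\rho_j$, where $\rho_j$ is the law of the height of $\Phi(\theta,y)$ for $\theta$ uniform across a strip labelled $j$. There are three cases.

* If $|y|\ge\sigma^j$, then $\rho_j=\delta_y$. This is within $1-\sigma^N$ of $\delta_1$ or $\delta_{-1}$.
* If $|y|\le\sigma^{j+1}$, then a proportion $\sigma$ of the horizontal segment is mapped affinely onto a vertical segment with heights $[-\sigma^{j+1},\sigma^{j+1}]$. So $\rho_j\ge\frac12dy$ on that interval, and $\rho_j$ is within $2(1-\sigma^N)$ of $\frac12dy$.
* The case $\sigma^{j+1}<|y|<\sigma^j$ occurs for at most one $j$. It contributes an error of at most $2/N$.

Together with (M), this gives $W(\Phi_*\mu_y,C)\le\varepsilon$ for every $y\in[-1,1]$. ∎

## 5. Proof of the theorem

### The induction

By (A), fix $\eta_0>0$ such that $x\oplus s\in K_4$ whenever $x\in K_3$ and $|s|\le2\eta_0$. Start with $g_0=f_0=\mathrm{id}$ and $\alpha_0=0$. We construct

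* $6$-tame maps $g_n$, with Jacobians $J_n$,
* $3$-tame maps $f_n=\mathrm{id}\oplus a_n$,
* rationals $\alpha_n$, and numbers $0<\eta_{n+1}\le\eta_n/2$,

such that the following hold for all $n\ge0$.

1. $|J_{n+1}-J_n|\le2^{-n-2}$ on $K_6$. Consequently $|J_n-1|\le\frac12$, and each $g_n$ is a diffeomorphism of $\mathbb A$ by Lemma 2.
2. $f_n=g_n^{-1}\circ R_{\alpha_n}\circ g_n$ on $\mathbb A$.
3. $|a_{n+1}-a_n|\le\eta_n$ on $K_3$. Consequently $f_n(K_3)\subset K_4$.
4. If a continuous map of $\mathbb A$ is within $2\eta_{n+1}$ of $f_{n+1}$, then all its invariant probability measures lie in the open set
$$\mathcal O_n=\{\nu:W(\nu,(g_n^{-1})_*C)<2^{-n}\}.$$

Suppose that $g_n,f_n,\alpha_n,\eta_n$ have been chosen.

*Choice of $g_{n+1}$.* Take an even $q$ with $q\alpha_n\in\mathbb Z$, and $r$ with $g_n(K_6)\subset K_r$. The set $(g_n)_*\mathcal O_n$ is an open neighbourhood of $C$. So Lemma 6 gives a $q$-model $\Phi$ with $\Phi_*\mathcal R\subset(g_n)_*\mathcal O_n$.

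Apply Proposition 5 to $\Phi^{-1}$. For large $m$, the map $h_m$ is a diffeomorphism of $\mathbb A$ by Lemma 2, and $h_m^{-1}\to\Phi$ uniformly on $\mathbb A$. Put $g_{n+1}=h_m\circ g_n$. This map is $6$-tame by (B), and its Jacobian is $\big((\operatorname{Jac}h_m)\circ g_n\big)J_n$. For large $m$, property 1 holds and, since $\mathcal R$ is compact,
$$(g_{n+1}^{-1})_*\mathcal R\subset\mathcal O_n.\tag{4}$$

*The conjugated rotation flow is tame for small times.* Write $g_{n+1}=\mathrm{id}\oplus b$. The vector field $X=(Dg_{n+1})^{-1}\partial_\theta$ equals $(\xi_1,w\xi_2)$, where
$$\xi=\frac1{J_{n+1}}\big(1-2yb_2+w\partial_yb_2,\ -\partial_\theta b_2\big).$$
By (A), (C) and the bound $|J_{n+1}|\ge\frac12$, we have $\xi\in H_2(K_5)$. By (1), the trajectory of $X$ through $x$ is $x\oplus s(t)$, where
$$\dot s=\big(\xi_1(x\oplus s),\ \kappa(x,s)\,\xi_2(x\oplus s)\big),\qquad s(0)=0.$$
By (A), the right side is bounded and holomorphic for $x\in K_4$ and $s$ in a fixed neighbourhood of $0$. So for small real $t$, the time-$t$ map $\phi^t$ of $X$ equals $\mathrm{id}\oplus s_t$, with $s_t\in H_2(K_4)$ and $\|s_t\|=O(|t|)$. On $\mathbb A$ we have $\phi^t=g_{n+1}^{-1}\circ R_t\circ g_{n+1}$.

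*Choice of $f_{n+1}$.* For a small rational $t>0$, put
$$\alpha_{n+1}=\alpha_n+t,\qquad f_{n+1}=\phi^t\circ f_n.$$
Since $h_m$ commutes with $R_{\alpha_n}$, we have $f_n=g_{n+1}^{-1}\circ R_{\alpha_n}\circ g_{n+1}$ on $\mathbb A$. This gives property 2 for $n+1$. By formula (2) and the inclusion $f_n(K_3)\subset K_4$, the map $f_{n+1}$ is $3$-tame, and property 3 holds for small $t$.

As $t\to0$, the denominator of $\alpha_{n+1}$ tends to infinity. By (M), all $R_{\alpha_{n+1}}$-invariant probability measures are then uniformly close to $\mathcal R$. So by (4) we can fix $t$ so small that all $f_{n+1}$-invariant probability measures lie in $\mathcal O_n$.

*Choice of $\eta_{n+1}$.* If continuous maps converge uniformly to $f_{n+1}$, every limit of their invariant probability measures is $f_{n+1}$-invariant. By compactness, property 4 holds for small $\eta_{n+1}$. This completes the induction.

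### The limit and its invariant measures

By properties 1 and 3, $f_n$ converges uniformly on $K_3$ to a $3$-tame map $f$, and $J_n$ converges to some $J\in H_2(K_6)$ with $|J-1|\le\frac12$. Property 2 gives $(J_n\circ f_n)\operatorname{Jac}f_n=J_n$ on $\mathbb A$. In the limit,
$$(J\circ f)\operatorname{Jac}f=J\quad\text{on }\mathbb A.\tag{5}$$
Hence Lemma 2 applies to $f$. Moreover $f$ preserves the probability measure $J\lambda$, which is the limit of $J_n\lambda=(g_n^{-1})_*\lambda$.

On $\mathbb A$, the distance from $f$ to $f_{n+1}$ is at most $\sum_{j>n}\eta_j\le2\eta_{n+1}$. By property 4, every $f$-invariant probability measure lies in every $\mathcal O_n$. Along a subsequence, $(g_n^{-1})_*\mu_{\pm1}$ converges to a probability measure $\nu_\pm$ on the circle $y=\pm1$. It follows that every $f$-invariant probability measure is a convex combination of $J\lambda$, $\nu_+$ and $\nu_-$.

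Partition $\mathbb A$ into three invariant sets: the interior and the two boundary circles. We have just shown that each carries at most one invariant probability measure. Each also carries at least one: the interior carries $J\lambda$, and the circles are compact and invariant.

### Straightening the area form

Define
$$I(y)=\int_0^1J(t,y)\,dt,\qquad A(\theta,y)=\int_0^1t\,J(\theta+t,y)\,dt,\qquad B(y)=\int_{-1}^y(I(v)-1)\,dv.$$
Then $|I-1|\le\frac12$ and $A\in H_2(K_6)$. Integration by parts gives $\partial_\theta A=J-I$.

The domain $\{|1-y^2|<6\}$ is star-shaped about $0$, so $B$ is well defined and holomorphic on it. Clearly $B(-1)=0$, and $B(1)=0$ because $\int J\,d\lambda=1$. Thus $B/w$ is holomorphic on that domain, and
$$\Psi=\mathrm{id}\oplus(A/I,\ B/w)=(\theta+A/I,\ y+B)$$
is $3$-tame. Its Jacobian is $\big(1+(J-I)/I\big)I=J$.

By Lemma 2 and (5),
$$T=\Psi\circ f\circ\Psi^{-1}$$
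is an analytic diffeomorphism of $\mathbb A$ with Jacobian $1$. By Lemma 2 again, applied to $\Psi$ and to $f$, it induces analytic diffeomorphisms of $\mathbb D$ and $\mathbb S$. These preserve the standard area forms away from the collapsed circles, and hence everywhere.

### Counting the ergodic measures

Each of $\mathbb A$, $\mathbb D$, $\mathbb S$ is now partitioned into three invariant Borel sets: the image of the open cylinder, and two sets each of which is a boundary circle or a fixed point. Each of the three sets carries exactly one invariant probability measure, and uniqueness makes that measure ergodic. Conversely, every ergodic measure is carried by one of the three sets. So there are exactly three ergodic measures on each surface. ∎

## References

[AK] D. V. Anosov, A. B. Katok, *New examples in smooth ergodic theory. Ergodic diffeomorphisms*, Trans. Moscow Math. Soc. 23 (1970), 1–35.

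[AL] E. Andersén, L. Lempert, *On the group of holomorphic automorphisms of $\mathbb C^n$*, Invent. Math. 110 (1992), 371–388.

[B1] P. Berger, *Analytic pseudo-rotations*, arXiv:2210.03438.

[B2] P. Berger, *Analytic pseudo-rotations II: a principle for spheres, disks and annuli*, preprint, 2024.

[BT] P. Berger, D. Turaev, *Generators of groups of Hamiltonian maps*, preprint, 2022.

[D1] Y. Delaporte, *Analytic pseudo-rotations displaying ergodicity or emergence on the sphere and disk*, arXiv:2507.13029.

[D2] Y. Delaporte, *Analytic symplectomorphisms displaying minimal ergodicity on the sphere, cylinder and disk*, arXiv:2603.06053.

[FK] B. Fayad, A. Katok, *Constructions in elliptic dynamics*, Ergodic Theory Dynam. Systems 24 (2004), 1477–1520.

[Fl] A. Florio, *Sur les pseudo-rotations analytiques de surfaces [d'après Berger]*, Séminaire Bourbaki, exposé 1254, June 2026.

[Fo] F. Forstnerič, *Noncritical holomorphic functions on Stein manifolds*, Acta Math. 191 (2003), 143–189.

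[KL] F. Kutzschebauch, F. Loose, *Real analytic structures on a symplectic manifold*, Proc. Amer. Math. Soc. 128 (2000), 3009–3016.

[M] J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965), 286–294.
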